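\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The P\'osa-Seymour conjecture for powers of linear order]{The P\'osa-Seymour conjecture for powers of Hamiltonian cycles of linear order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
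The P\'osa-Seymour conjecture asks for the $k$-th power of a Hamiltonian cycle in every $n$-vertex graph with minimum degree at least $\frac k{k+1}n$. It is a theorem when $k$ is fixed and $n$ is large. We treat the other end of the range, where $k$ is proportional to $n$. There we prove the conjecture for every graph in which more than a bounded number of vertices lie outside the independent sets of size $\lfloor n/(k+1)\rfloor$. For each value of this size, the remaining graphs reduce to finitely many cases. The main step is a Brooks-type theorem: if $q\ge3$, then every $K_{q+1}$-free graph of maximum degree $q$ has a cyclic ordering in which all edges have length at least $(1-o(1))n/q$. We also deduce that the conjecture holds asymptotically for all values of $k$ simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

Let $C_n^k$ denote the $k$-th power of the $n$-vertex cycle, in which two vertices are adjacent if they are at most $k$ steps apart along the cycle. Dirac \cite{Dirac} proved that minimum degree $n/2$ forces a Hamiltonian cycle. P\'osa (see \cite{E9}), for $k=2$, and Seymour \cite{Sey}, in general, proposed the following extension, which also contains the Hajnal-Szemer\'edi theorem \cite{HS}.

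\begin{conj}[P\'osa, Seymour]\label{PS}
Let $n\ge3$ and $1\le k<n$. Every $n$-vertex graph $G$ with $\delta(G)\ge\frac k{k+1}n$ contains $C_n^k$.
\end{conj}

A series of papers \cite{DRRS,ADRRS,NT}, most recently that of Antoniuk, Dudek, and Ruci\'nski \cite{ADR}, asks how many random edges must be added to a graph slightly above this bound in order to create a higher power. In these papers $k$ is a constant. When the minimum degree is very close to $n$, one first has to know which powers are present before any edge is added. This is the question we study.

\subsection{Powers and separations: known results}

The central result is due to Koml\'os, S\'ark\"ozy, and Szemer\'edi.

\begin{theorem}[\cite{KSS}]\label{KSSthm}
For every $k$ there is $n(k)$ such that Conjecture~\ref{PS} holds for all $n\ge n(k)$.
\end{theorem}

Its proof uses the Regularity Lemma. Later proofs avoid that lemma (see the survey \cite{SiSz}), and for $k=2$ it suffices that $n\ge2\cdot10^8$ \cite{CDK}. These results concern graphs that are much larger than $k$.

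For large $k$ it is convenient to pass to the complement.

\begin{dfn}
A cyclic ordering of the vertices of an $n$-vertex graph $H$ is \emph{$s$-separated} if every $s$ consecutive vertices form an independent set. The largest $s\le n$ for which such an ordering exists is denoted by $\sep(H)$.
\end{dfn}

This parameter is known as the cycle-separation or the cyclic antibandwidth of $H$ (see \cite{LVW}). A graph $G$ with complement $H$ contains $C_n^k$ if and only if $\sep(H)\ge k+1$. Moreover, $\delta(G)\ge\frac k{k+1}n$ if and only if $(k+1)(\Delta(H)+1)\le n$. Thus Conjecture~\ref{PS} says that for all positive integers $D$,
\begin{equation}\label{PSH}
\Delta(H)<D\quad\Longrightarrow\quad\sep(H)\ge\lfloor n/D\rfloor .
\end{equation}
A copy of $K_D$ in $H$ shows that the bound cannot be raised.

Theorem~\ref{KSSthm} is the case where $n/D$ is bounded. The opposite case, where $D$ is bounded, corresponds to $k$ being linear in $n$. Here $G$ contains only a bounded number of disjoint copies of $K_{k+1}$, and a connecting or absorbing path would already take up a constant fraction of the vertices. General packing theorems miss \eqref{PSH} by a constant factor. The theorem of Sauer and Spencer \cite{SS} gives about $n/(4\Delta(H))$. Even the Bollob\'as-Eldridge-Catlin conjecture \cite{BE} (see \cite{LY} for recent work) would give only about $n/(2D)$.

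\subsection{New results}

Our main result determines the separation of graphs of bounded degree asymptotically, with the same saving as in Brooks' theorem.

\begin{theorem}\label{main}
For all $q\ge3$ and $\eps>0$ there is $n_0=n_0(q,\eps)$ such that every $K_{q+1}$-free graph $H$ with $n\ge n_0$ vertices and $\Delta(H)\le q$ satisfies
\[
\sep(H)\ge(1-\eps)\frac nq .
\]
\end{theorem}

Graphs containing $K_q$ show that the constant $1/q$ is best possible. Theorem~\ref{main} is related to Conjecture~\ref{PS} as the Chen-Lih-Wu conjecture \cite{CLW} is related to the Hajnal-Szemer\'edi theorem. For $q=D-1$ it gives more than \eqref{PSH} requires, and so it leads to an exact result.

\begin{theorem}\label{exact}
For every $D\ge2$ there is $N=N(D)$ such that the following hold for all $n$-vertex graphs $H$ with $\Delta(H)<D$.
\begin{enumerate}
\item[(a)] If at least $N$ vertices of $H$ lie in no copy of $K_D$, then $\sep(H)\ge\lfloor n/D\rfloor$.
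\item[(b)] In any case, $\sep(H)\ge n/D-N$.
\item[(c)] If \eqref{PSH} holds, for this $D$, for all graphs with fewer than $N$ vertices, then it holds for $H$.
\end{enumerate}
\end{theorem}

Taking $D=\lfloor n/(k+1)\rfloor$, we can restate (a) and (b) in the original terms.

\begin{cor}
For every $c>0$ there is $N$ such that the following holds whenever $cn\le k<n$ and $G$ is an $n$-vertex graph with $\delta(G)\ge\frac k{k+1}n$. If at least $N$ vertices of $G$ lie in no independent set of size $\lfloor n/(k+1)\rfloor$, then $G$ contains $C_n^k$. In any case, $G$ contains $C_n^{k-N}$, provided $k>N$.
\end{cor}

\begin{rem}\label{padding}
The hypothesis in Theorem~\ref{exact}(a) cannot be replaced by the assumption that $n$ is large without also settling all small cases. Indeed, by Lemma~\ref{cliques}(a) below, adding disjoint copies of $K_D$ to a counterexample to \eqref{PSH} produces arbitrarily large counterexamples.
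\end{rem}

Theorem~\ref{main} can also be applied to the parts of a suitable partition of a graph of large degree. In this way we obtain the asymptotic form of Conjecture~\ref{PS} with no restriction on $k$.

\begin{theorem}\label{uniform}
For every $\eps>0$ there is $n_1$ such that for all $n\ge n_1$ and all $1\le k<n$, every $n$-vertex graph $G$ with $\delta(G)\ge\frac{k+\eps}{k+1}n$ contains $C_n^k$.
\end{theorem}

We do not prove Conjecture~\ref{PS} in full. For bounded $D$ we leave the finitely many cases of Theorem~\ref{exact}(c) open. When both $k$ and $D$ grow, our result is asymptotic.

\begin{rem}
Theorem~\ref{uniform} asymptotically answers the question about randomly augmented graphs when the minimum degree is very high. Let $p<1$ be fixed and $2\le D=o(\sqrt{\log n})$. Every graph $G$ with $\delta(G)\ge n-D$ contains $C_n^k$ with $k=(1-o(1))n/D$. Now let the complement of $G$ consist of $\lfloor n/D\rfloor$ disjoint copies of $K_D$ and some isolated vertices. With probability tending to $1$, one of these copies receives no edge of $G(n,p)$, and then $G\cup G(n,p)$ contains no $C_n^k$ with $k\ge n/D$. So in this range random edges do not raise the guaranteed power asymptotically.
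\end{rem}

\section{Circular coloring machinery}\label{mach}

In Sections~\ref{mach}--\ref{secrepair} we fix integers $q\ge3$ and $M\ge3$, and $H$ is a $K_{q+1}$-free graph on $n$ vertices with $\Delta(H)\le q$. We write $B_r(v)$ for the set of vertices within distance $r$ of $v$, so that $|B_r(v)|\le q^{r+1}$.

To prove Theorem~\ref{main} we place the vertices on a circle of length $q$ so that adjacent vertices are at distance about $1$ or more. This is a circular coloring in the sense of Vince \cite{Vince}. One exists by Brooks' theorem, but it uses only $q$ points of the circle, whereas we need the vertices to be spread evenly. We work with the following discrete version.

\begin{dfn}
A \emph{coloring} is a map from a subset of $V(H)$ to $\ZZ_{qM}$ under which adjacent vertices get colors at cyclic distance at least $M$. Uncolored vertices are called \emph{holes}. A vertex with color $iM+\phi$, where $0\le\phi<M$, has \emph{phase} $\phi$. The $q$ colors $iM+\phi$, $i\in\ZZ_q$, are the \emph{$\phi$-slots}, and $i$ is the \emph{index} of the slot. A colored vertex \emph{blocks} all colors at cyclic distance less than $M$ from its own.
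\end{dfn}

We will repeatedly use the following observation. If $\phi\le\psi<M$, then a vertex with color $iM+\psi$ blocks exactly
\begin{equation}\label{block}
\begin{cases}
\text{the $\phi$-slot with index $i$}&\text{if }\psi=\phi,\\
\text{the $\phi$-slots with indices $i$ and $i+1$}&\text{if }\psi>\phi.
\end{cases}
\end{equation}
So $q$ neighbors may block all slots twice over, and a greedy algorithm fails by a factor of two. The first of our two lemmas shows that, nevertheless, almost all vertices can be colored, and in a balanced way.

\begin{lemma}\label{balanced}
For every $\delta>0$ and all $n$ sufficiently large in terms of $q$, $M$, and $\delta$, there is a coloring of $H$ in which every color is used on at least $(1-\delta)n/(qM)$ vertices.
\end{lemma}

The second lemma fills the remaining holes, at the price of a small loss in the distances.

\begin{lemma}\label{repair}
There is $K=K(q,M)$ such that for every coloring $f$ with $h$ holes there is a map $t\colon V(H)\to\RR/q\ZZ$ which sends adjacent vertices to points at distance at least $1-1/M$ and satisfies $t(v)=f(v)/M$ for all but at most $Kh$ vertices $v$.
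\end{lemma}

These lemmas are proved in the next two sections. We first show how they imply the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\eps<1$. Let $M=\lceil6/\eps\rceil$ and choose $\delta\le\eps/3$ with $K\delta\le\eps/(3qM)$. The coloring given by Lemma~\ref{balanced} has at most $\delta n$ holes. Apply Lemma~\ref{repair} to it. The resulting map $t$ takes each multiple of $1/M$ as a value at least $(1-2\eps/3)n/(qM)$ times.

Order the vertices cyclically according to $t$, breaking ties arbitrarily. If $uv$ is an edge, then each of the two open arcs between $t(u)$ and $t(v)$ contains at least $M-2$ multiples of $1/M$. Hence on each side there are at least
\[
\Big(1-\frac2M\Big)\Big(1-\frac{2\eps}3\Big)\frac nq\ge(1-\eps)\frac nq
\]
vertices between $u$ and $v$.
\end{proof}

\section{Algorithm FILL and proof of Lemma~\ref{balanced}}

A coloring $g$ is an \emph{$r$-change of $f$ at $v$} if $f$ and $g$ have the same colors and the same holes outside $B_r(v)$. We call $v$ \emph{$r$-improvable} if some $r$-change at $v$ has fewer holes than $f$.

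Algorithm FILL makes such improvements at random, for a bounded number of rounds. As it treats all points of the circle alike, its output is balanced. The work lies in showing that improvements are available as long as there are many holes. For this we use a potential which favors small phases. The potential breaks the symmetry of the circle, but it occurs only in the analysis.

Local algorithms built from short augmenting structures are well known for matchings (see, e.g., \cite{EL}), and local recolorings were used for equitable colorings in \cite{BC}. Moving an uncolored vertex along a path is a standard approach to Brooks' theorem (see \cite{PS95}).

\subsection{Moving a hole}

Define the \emph{level} of a hole as the least phase of its neighbors if it has $q$ colored neighbors, and as $0$ otherwise. Fix a positive integer $N$. For a coloring $f$, let $h(f)$ be the number of holes, let $\ell(f)$ be the sum of their levels, and let
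\[
w(f)=\sum_{v\text{ colored}}(N+1)^{\text{phase of }v}.
\]
A change is \emph{good} if it decreases the triple $(h,w,\ell)$ lexicographically.

\begin{lemma}\label{progress}
In every coloring $f$, all but at most $n/N$ holes $v$ admit a good $(2N+1)$-change at $v$.
\end{lemma}

\begin{proof}
Call a hole $x$ of level $\phi$ \emph{stuck} if it has $q$ colored neighbors and every $\phi$-slot is blocked either by exactly one neighbor of $x$, of phase $\phi$, or by exactly two neighbors of $x$, both of larger phase. We use two operations.

\smallskip\noindent\emph{Jump.} Suppose that a hole $x$ is not stuck. Let $\phi$ be the least phase of a colored neighbor of $x$, or $0$ if there is none. Charge each $\phi$-slot $2$ for every neighbor of phase $\phi$ that blocks it, and $1$ for every other neighbor that blocks it. By \eqref{block}, every colored neighbor causes a total charge of $2$. If each of the $q$ slots were charged at least $2$, then all charges would equal $2$ and $x$ would be stuck. So some slot is charged at most $1$. Give this color to $x$, and uncolor the neighbor that blocks it, if there is one. Such a neighbor has phase larger than $\phi$. Thus either $h$ drops, or $h$ is unchanged and $w$ drops.

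\smallskip\noindent\emph{Slide.} Suppose that $x$ is stuck, has level $\phi$, and has a neighbor $y$ of phase $\phi$. No other neighbor of $x$ blocks the color of $y$, so we may give this color to $x$ and uncolor $y$. This preserves $h$ and $w$, and the new hole $y$ has level at most $\phi$. No other level increases, because $x$ was adjacent to no hole, and the holes adjacent to $y$ now have level $0$.

\smallskip
Call a hole $v$ of $f$ \emph{bad} if it admits no good $(2N+1)$-change at $v$. Label each colored vertex by its phase and each hole by its level, both with respect to $f$. Let $v$ be a bad hole with label $\phi$, and let $S$ be the vertex set of the component containing $v$ in the subgraph induced by the vertices with label $\phi$. We claim the following.
\begin{enumerate}
\item[$(*)$] If $x\in S$ is within distance $2N$ of $v$ in $H[S]$, then slides along a shortest path in $H[S]$ move the hole from $v$ to $x$, and afterwards $x$ is stuck and has level $\phi$.
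\end{enumerate}
The hole $v$ is stuck, as otherwise a jump would be a good change. Suppose that the hole has reached some vertex of the path and is stuck there with level $\phi$. The next vertex is then colored, and since its color has not been altered, its phase is $\phi$. So we can slide. If the new hole had level less than $\phi$, the slides made so far would form a good change. If it were not stuck, they would form one together with a jump. All these changes take place within $B_{2N+1}(v)$, so $(*)$ follows. The argument also shows that $v$ is the only hole of $f$ within distance $2N$ of $v$ in $H[S]$.

Next we show that $|S|>N$. Suppose not. Then $(*)$ applies to every $x\in S$. Consequently, $v$ is the only hole in $S$, and every vertex outside $S$ with a neighbor in $S$ is colored and has phase larger than $\phi$. If there is no such vertex, then $H[S]$ is a component of $H$. By Brooks' theorem it can be colored with the $\phi$-slots, and this is a good change.

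Otherwise let $y$ be such a vertex with the least phase $\psi>\phi$, say with color $jM+\psi$. Slide the hole to a neighbor $x\in S$ of $y$. For $i\in\ZZ_q$, let $g_i$ be the number of neighbors of $x$ with a color in $\{iM+\phi+1,\dots,iM+M-1\}$. Since $x$ is stuck, \eqref{block} gives $g_{i-1}+g_i\in\{0,2\}$ for all $i$. The value $0$ occurs, because $x$ has a neighbor of phase $\phi$. Hence all $g_i$ are even, and $g_j=2$. So $x$ has a second neighbor $y'$ with a color $jM+\psi'$, where $\psi'\ge\psi$. The $\phi$-slot with index $j+1$ is blocked by $y$, by $y'$, and by no other neighbor of $x$.

Now add $\psi-\phi$ to all colors in $S$. In other words, move each colored vertex of $S$ to the $\psi$-slot with the same index. By \eqref{block} and the choice of $\psi$, a vertex outside $S$ with a neighbor in $S$ blocks a $\psi$-slot only if it blocks the $\phi$-slot with the same index. So we still have a coloring. The $\psi$-slot with index $j+1$ is not blocked by $y$, and it is blocked by $y'$ only if $\psi'>\psi$. Give this color to $x$, and uncolor $y'$ if $\psi'>\psi$. If $\psi'=\psi$, then $h$ has dropped. If $\psi'>\psi$, then $h$ is unchanged, and $w$ has changed by at most
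\[
N(N+1)^{\psi}-(N+1)^{\psi'}<0 .
\]
In both cases we have made a good change at $v$, a contradiction.

Thus $|S|>N$, and the set $T_v$ of vertices within distance $N$ of $v$ in $H[S]$ has more than $N$ elements. If $T_v$ and $T_{v'}$ intersected for distinct bad holes $v$ and $v'$, then $v'$ would lie in $S$, within distance $2N$ of $v$ in $H[S]$. We have seen that this is impossible. So there are at most $n/N$ bad holes.
\end{proof}

\subsection{From good changes to improvements}

The potential is bounded, so good changes cannot go on for long without filling holes.

\begin{lemma}\label{improve}
For every $\delta>0$ there are $R$ and $\gamma>0$, depending only on $q$, $M$, and $\delta$, such that every coloring with at least $3\delta n$ holes has at least $\gamma n$ vertices that are $R$-improvable.
\end{lemma}

\begin{proof}
Let $N=\lceil1/\delta\rceil$, $r=2N+1$, and $Y=2q^{r+2}M(N+1)^M$. An $r$-change alters $w$ by less than $q^{r+2}(N+1)^M$ and $\ell$ by less than $q^{r+2}M$. Hence every good $r$-change decreases the integer
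\[
\Psi=Y^2h+Yw+\ell ,
\]
which always lies between $0$ and $3Y^2n$.

Let $f_0$ have at least $3\delta n$ holes. As long as $f_{i-1}$ has at least $2\delta n$ holes, we perform \emph{round $i$} as follows. By Lemma~\ref{progress}, at least $\delta n$ vertices admit a good $r$-change. Select at least $\delta n/q^{2r+3}$ of them at pairwise distance more than $2r+2$, and make the changes at all these \emph{centers} to obtain $f_i$. The changes do not interact, so $f_i$ is a coloring and $\Psi$ drops by at least $\delta n/q^{2r+3}$. Thus there are at most $T=\lceil3Y^2q^{2r+3}/\delta\rceil$ rounds.

At the end fewer than $2\delta n$ holes remain. Each change reduces $h$ by at most $q^{r+1}$, so at least $\delta n/q^{r+1}$ changes have reduced $h$. They have at least $\gamma n$ distinct centers, where $\gamma=\delta/(Tq^{r+1})$. It remains to show that each such center $x$ is $R$-improvable in $f_0$, with $R=T(2r+1)$.

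Suppose that the change at $x$ which reduced $h$ was made in round $i$. Start again from $f_0$. For $j=1,\dots,i$, repeat only those changes of round $j$ whose centers are within distance $\rho_j=(i-j)(2r+1)$ of $x$. A change at $z$ is valid, and has the same effect on $h$ as before, provided the coloring on $B_{r+1}(z)$ is the same as before. By induction on $j$, just before round $j$ the current coloring agrees with $f_{j-1}$ on $B_{\rho_j+r+1}(x)$. Indeed, if this holds for some $j<i$, then the selected changes can be made, and afterwards the coloring agrees with $f_j$ on $B_{\rho_j-r}(x)=B_{\rho_{j+1}+r+1}(x)$. None of the repeated changes increases $h$, the last one decreases it, and all of them take place within $B_R(x)$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Lemma~\ref{balanced}]
Let $R$ and $\gamma$ be given by Lemma~\ref{improve} for $\delta/6$. Put $J=q^{2R+2}$ and $T=\lceil J/\gamma\rceil+1$. Partition $V(H)$ greedily into $J$ classes so that vertices in the same class are at distance more than $2R+1$.

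\medskip\noindent\textbf{Algorithm FILL.} Start with all vertices uncolored and perform $T$ \emph{sweeps}. In a sweep, go through the $J$ classes in order. At every $R$-improvable vertex $x$ of the current class, make an $R$-change that reduces the number of holes, chosen uniformly at random among all such changes at $x$.
\medskip

Changes within one class do not interact, so the algorithm is well defined. Suppose that a sweep begins with at least $\delta n/2$ holes. Then at least $\gamma n$ vertices are $R$-improvable. Each of them is still improvable when its turn comes, unless a change was made earlier in the sweep at a vertex within distance $2R+1$ of it. So the sweep makes at least $\gamma n/J$ changes, and each of them reduces the number of holes. By the choice of $T$, the output always has fewer than $\delta n/2$ holes.

The initial state and the transition probabilities are invariant under adding $1$ to all colors. Hence so is the distribution of the output. If $Z_c$ is the number of vertices that end with color $c$, it follows that
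\[
\mathbb EZ_c\ge(1-\delta/2)\frac n{qM}.
\]
Implement the choices by independent random variables, one for each vertex and each sweep. The final state of a vertex depends only on the variables of the vertices within distance $TJ(2R+1)$ of it. So $Z_c$ is a sum of $n$ indicators, each of which is independent of all but a bounded number of the others, and $\operatorname{Var}Z_c=O(n)$. By Chebyshev's inequality, for large $n$ there is an outcome in which $Z_c\ge(1-\delta)n/(qM)$ for all $qM$ colors $c$.
\end{proof}

\section{Proof of Lemma~\ref{repair}}\label{secrepair}

We round the coloring to an ordinary $q$-coloring near the holes, and then fill the holes one at a time. We need the following theorem of Borodin and of Erd\H os, Rubin, and Taylor.

\begin{theorem}[\cite{Bor,ERT}]\label{degree}
Let $F$ be a connected graph with a block that is neither a complete graph nor an odd cycle. If every vertex $u$ has a list of at least $\deg_F(u)$ colors, then $F$ can be properly colored from these lists.
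\end{theorem}

\begin{proof}[Proof of Lemma~\ref{repair}]
Let $X$ be the set of holes, which we may assume to be nonempty, and put $r=qM+1$.

\smallskip\noindent\emph{Step 1: rounding.} For $0\le\theta\le1$ let $g_\theta(x)=\lfloor x\rfloor+\theta(x-\lfloor x\rfloor)$. This function is nondecreasing and satisfies $g_\theta(x+1)=g_\theta(x)+1$. Therefore,
\begin{equation}\label{round}
1\le x-y\le q-1\quad\Longrightarrow\quad1\le g_\theta(x)-g_\theta(y)\le q-1 .
\end{equation}
For $v\notin X$, regard $f(v)/M$ as a number in $[0,q)$ and set
\[
t(v)=g_{\theta(v)}\big(f(v)/M\big),\qquad\theta(v)=\min\Big\{1,\max\Big\{0,\frac{\dist(v,X)-r-2}M\Big\}\Big\}.
\]
For adjacent vertices the values of $\theta$ differ by at most $1/M$. So, by \eqref{round}, their images in $\RR/q\ZZ$ are at distance at least $1-1/M$. Within distance $r+2$ of $X$ all values of $t$ are integers, and they form a proper coloring with colors from $\ZZ_q$. From now on we alter only vertices within distance $r+1$ of $X$. All neighbors of such vertices are holes or have integer values. A hole can be filled if some element of $\ZZ_q$ is missing on its neighbors.

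\smallskip\noindent\emph{Step 2: thinning out the holes.} Suppose that two holes are at distance at most $2r+2$. Take a closest pair $v,v'$ and a shortest path from $v$ to $v'$. Move the hole at $v$ along this path as follows. If it can be filled, fill it and stop. Otherwise its $q$ neighbors have distinct values, so it can take the value of the next vertex of the path, which becomes the hole. We stop at the latest when the hole is adjacent to $v'$. In the end the set of holes has lost $v$ and gained nothing. Repeating this, we arrive at a set of holes $X'\subseteq X$ for which the balls $B_{r+1}(v)$, $v\in X'$, are pairwise disjoint.

\smallskip\noindent\emph{Step 3: filling the holes.} Let $v\in X'$ and $F=H[B_r(v)]$. We fill $v$ by altering only vertices of $F$. We may assume that $v$ has $q$ neighbors with distinct values.

Suppose first that $v$ is not a cut vertex of $F$. Then all $q$ edges at $v$ lie in one block. This block is not complete, since $H$ is $K_{q+1}$-free, and it is not a cycle, since $q\ge3$. For every vertex $u$ of $F$, at least $\deg_F(u)$ elements of $\ZZ_q$ are missing on the neighbors of $u$ outside $F$. So we can recolor all of $F$ by Theorem~\ref{degree}.

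Suppose now that $v$ is a cut vertex of $F$, and let $C$ be a component of $F-v$. Choose neighbors $a\in C$ and $b\notin C$ of $v$, and let $\alpha\in\{1,\dots,q-1\}$ satisfy $t(a)+\alpha\equiv t(b)\pmod q$. For every $u\in C$, add
\[
\alpha\cdot\frac{r-\dist(u,v)}{r-1}
\]
to $t(u)$. The two ends of an edge inside $C$ are shifted by amounts that differ by at most $q/(r-1)=1/M$. An edge leaving $C$ either ends at $v$, or starts at a vertex at distance $r$ from $v$, which is not shifted. So all required distances are still at least $1-1/M$. The neighbors of $v$ again have integer values, and now $t(a)=t(b)$. Hence $v$ can be filled.

\smallskip
Finally, $t(v)=f(v)/M$ for all vertices at distance at least $r+2+M$ from $X$. So we can take $K=q^{r+M+2}$.
\end{proof}

\section{Proof of Theorem~\ref{exact}}

We write $H+K_r$ for the disjoint union of $H$ and a clique on $r$ vertices.

\begin{lemma}\label{cliques}
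Let $H$ have $n\ge s\ge1$ vertices.
\begin{enumerate}
\item[(a)] If $\sep(H+K_r)\ge s+1$, then $\sep(H)\ge s$.
\item[(b)] If $n=sD$ and $\sep(H)\ge s$, then $\sep(H+K_D)\ge s+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In an $(s+1)$-separated ordering, any two vertices of the clique have at least $s$ vertices of $H$ between them on each side. So $s$ vertices that are consecutive after the clique is deleted were contained in an interval of at most $s+1$ vertices.

(b) Insert a vertex of the clique after every $s$-th vertex of an $s$-separated ordering of $H$. Then any $s+1$ consecutive vertices consist of one vertex of the clique and $s$ consecutive vertices of $H$.
\end{proof}

The case $D=3$ is not covered by Theorem~\ref{main}. It needs the following simple fact, proved in the Appendix.

\begin{fact}\label{two}
If $H$ is triangle-free, $\Delta(H)\le2$, and $n=|V(H)|$ is large, then $\sep(H)\ge n/3$.
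\end{fact}

\begin{proof}[Proof of Theorem~\ref{exact}]
There is $N$ such that
\begin{equation}\label{free}
\text{every $K_D$-free graph $F$ with $\Delta(F)<D$ and $|V(F)|\ge N$ has }\sep(F)\ge\frac{|V(F)|}D .
\end{equation}
This is trivial for $D=2$ and is Fact~\ref{two} for $D=3$. For $D\ge4$ it is Theorem~\ref{main} with $q=D-1$ and $\eps=1/D$.

(a), (c). We may assume that $n\ge D$. If $n=sD+r$ with $0<r<D$, then by Lemma~\ref{cliques}(a) it suffices to show that $\sep(H+K_{D-r})\ge s+1$. The new graph has maximum degree less than $D$, and it satisfies the hypothesis of (a) if $H$ does. So we may assume that $D$ divides $n$.

Every copy of $K_D$ in $H$ is a component. Delete all of them, and let $F$ be the remaining graph, with $s'D$ vertices. If $s'\ge1$, then $\sep(F)\ge s'$. In (a) this follows from \eqref{free}, and in (c) from \eqref{free} or the hypothesis. Put the cliques back one at a time using Lemma~\ref{cliques}(b). If $s'=0$, do the same starting from a single clique. We obtain $\sep(H)\ge n/D$.

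(b). By (a), we may assume that $H$ has $a>(n-N)/D$ components isomorphic to $K_D$, and clearly we may assume that $a\ge1$. Partition the other vertices into $D$ independent sets $I_1,\dots,I_D$. For $i=1,\dots,D$, list the $i$-th vertices of the $a$ cliques, always in the same order, and then the vertices of $I_i$. This cyclic ordering is $a$-separated.
\end{proof}

\section{Proof of Theorem~\ref{uniform}}

\subsection{General outline}

Throughout this section $H$ is the complement of $G$, and adjacency refers to $H$. A \emph{$k$-path} is a sequence of distinct vertices in which no two vertices at most $k$ steps apart are adjacent. It corresponds to the $k$-th power of a path in $G$.

Theorems~\ref{KSSthm} and~\ref{main} cover the cases of bounded $k$ and of bounded $\Delta(H)$. In the remaining case we split most of $H$ into parts of bounded degree, and Theorem~\ref{main} turns each part into a $k$-path. We join these paths by the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS}, using a reservoir as in \cite{FK}. The splitting is done by repeated random halving, a technique of Alon \cite{Alon}. The proof of the next fact is in the Appendix.

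\begin{fact}\label{halve}
Let $d$ be sufficiently large, let $F$ be a graph with $\Delta(F)\le d$, and let $U\subseteq V(F)$. Then $U$ can be split into two parts, with sizes differing by at most one, so that every $v\in V(F)$ has at most $|N(v)\cap U|/2+d^{2/3}$ neighbors in each part.
\end{fact}

\subsection{Connecting paths}

We need a connecting lemma whose constants do not depend on $k$. Its proof uses the counting form of the box theorem of Erd\H os \cite{Ebox}. Let $\mathcal F\subseteq\Omega_1\times\dots\times\Omega_T$ have density $p$, and choose $h$ elements from each $\Omega_\tau$ uniformly and independently. Then
\begin{equation}\label{box}
\mathbb P\big(\text{all $h^T$ transversals of the chosen elements belong to }\mathcal F\big)\ge p^{h^T}.
\end{equation}
This follows by applying Jensen's inequality once for each coordinate. We apply it to a bounded number of groups of vertices, so that the exponent does not depend on $k$.

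\begin{lemma}\label{connect}
For every $0<\eps<1$ there are $C$, $\Lambda$, and $k_0$ such that the following holds for $k\ge k_0$. Let $W\subseteq V(H)$ with $|W|\ge\Lambda k$, and suppose that every vertex of $H$ has at most $(1-\eps)|W|/k$ neighbors in $W$. Let $A$ and $B$ be disjoint $k$-paths outside $W$, each with $k$ vertices. Then there is a sequence $Q$ of at least $k$ and at most $Ck$ vertices of $W$ such that $AQB$ is a $k$-path.
\end{lemma}

\begin{proof}
Put $m=\lceil12/\eps\rceil+3$, $b=\lceil k/(m-3)\rceil$, and $K=mb$. For large $k$ we have $k+3b\le K\le(1+\eps/2)k$. So any $K$ vertices send at most $(1-\eps/2)|W|$ edges to $W$.

\smallskip\noindent\emph{A pattern.} We greedily choose $3K$ distinct vertices of $W$, forming three sequences $P$, $P'$, and $X$ of length $K$. Each sequence is cut into $m$ consecutive \emph{blocks} of length $b$.

A vertex in the $i$-th block of $P$ is chosen nonadjacent to the earlier vertices of $P$, and to those vertices of $A$ that are followed in $A$ by fewer than $k-(i-2)b$ vertices. These are at most $K$ vertices in total. The sequence $P'$ is chosen in the same way, with the reverse of $B$ in place of $A$.

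While choosing $X=(x_1,\dots,x_K)$, we \emph{discard} one vertex of $P$ and one of $P'$ at each step. Before step $i$, give weight $2$ to $x_1,\dots,x_{i-1}$ and weight $1$ to the vertices of $P$ and $P'$ not yet discarded. The total weight is $2K$. So at most $(1-\eps/2)|W|$ vertices of $W$ have neighbors of total weight at least $2$. Let $x_i$ be any other new vertex of $W$. It is adjacent to no earlier vertex of $X$ and to at most one undiscarded vertex of $P$ and $P'$. Discard one vertex from each of $P$ and $P'$ by a fixed rule, including this neighbor if it exists.

At each of the $3K$ steps there are at least $\eps|W|/2-3K\ge\eps|W|/4$ choices, provided $\Lambda$ is large. We regard the outcome as an element of $W^{3K}$. The \emph{type} of a coordinate records its sequence and its block. For a coordinate of $P$ or $P'$ it also records the block of $X$ during which the vertex was discarded. There are at most $T=2m^2+m$ types, each with at most $b$ coordinates. There are at most $m^{2K}$ assignments of types to coordinates. Hence one assignment is shared by a family $\mathcal F\subseteq W^{3K}$ of outcomes with density at least $c^K$, where $c=(\eps/4)^3m^{-2}$.

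For $0\le j\le m$, let $R_j$ consist of the types of the first $j$ blocks of $X$ and the types of $P$ that are discarded after these blocks. Define $R_j'$ likewise for $P'$, and note that $R_m=R_m'$. Consider the following sequence of $h=4m+1$ sets of types, which we call \emph{rows}:
\[
R_0,\ R_0\cap R_1,\ R_1,\ \dots,\ R_{m-1}\cap R_m,\ R_m,\ R'_m\cap R'_{m-1},\ R'_{m-1},\ \dots,\ R'_0 .
\]
Each row covers $K$ or $K-b$ coordinates, and of any two consecutive rows one contains the other. In every member of $\mathcal F$, the vertices covered by a row form an independent set.

\smallskip\noindent\emph{Blowing up the pattern.} For each type, choose $h$ independent random tuples of vertices of $W$, indexed by the coordinates of this type. By \eqref{box}, with probability at least $(c^{mh^T})^b$ every way of selecting one tuple of each type gives a member of $\mathcal F$. The probability that at least $b$ of the $3Kh$ random entries repeat an earlier entry is at most
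\[
2^{3Kh}\Big(\frac{3Kh}{|W|}\Big)^b\le\Big(2^{3mh}\cdot\frac{6h}\Lambda\Big)^b,
\]
which is smaller when $\Lambda$ is large. So we can fix tuples for which all selections lie in $\mathcal F$ and there are fewer than $b$ repetitions.

Fix a linear order of the types in which the blocks of $P$ appear in increasing order and the blocks of $P'$ in decreasing order. For $i=1,\dots,h$, write down the $i$-th tuple of each type in the $i$-th row, following this order. Then delete all repeated entries. Let $Q$ be the resulting sequence. It has at least $k$ and at most $hK\le2hk$ vertices.

We check that $AQB$ is a $k$-path. Two entries from the same row are nonadjacent. So are two entries of different types from consecutive rows. Indeed, in both cases they occur together in a member of $\mathcal F$, at coordinates covered by a single row. Two entries of the same type from consecutive rows have between them one tuple of every other type of the smaller row. Entries from rows further apart have a whole row between them. In these two cases at least $K-3b\ge k$ entries between them survive the deletion.

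The first row is $R_0$, and an entry in it from the $i$-th block of $P$ is preceded in $Q$ by at least $(i-2)b$ vertices. By the choice of $P$, there are at least $k$ vertices between this entry and any neighbor it has in $A$. All later entries, and all of $B$, are separated from $A$ by the first row. The argument for $B$ is symmetric.
\end{proof}

\subsection{Details}

\begin{proof}[Proof of Theorem~\ref{uniform}]
We may assume that $\eps\le1/2$. Put $D=\lfloor(1-\eps)n/(k+1)\rfloor$. The degree condition says that $\Delta(H)<D$. In particular, $D\ge1$, and
\[
(k+1)D\le(1-\eps)n,\qquad n\le8kD .
\]
We must show that $\sep(H)\ge k+1$.

Let $C$ and $\Lambda$ be given by Lemma~\ref{connect} for $\eps/2$. Choose $\omega\le\eps^2/2000$ of the form $2^{-j}$. Then choose a large constant $L\ge16C/(\eps\omega)$, and finally $D_0$ and $k_0$ large in terms of all these constants.

If $k<k_0$, we apply Theorem~\ref{KSSthm}. If $D\le2$, then $H$ has no edges, or $D=2$ and we place the ends of each edge of the matching $H$ at distance $\lfloor n/2\rfloor$. If $3\le D<D_0$, we apply Theorem~\ref{main} with $q=D$. So assume that $k\ge k_0$ and $D\ge D_0$.

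\smallskip\noindent\emph{Reservoir.} Applying Fact~\ref{halve} $j$ times in $H$, we find a set $W$ with $\big||W|-\omega n\big|\le1$ in which every vertex of $H$ has at most
\[
\omega D+2D^{2/3}\le(1-3\eps/4)|W|/k
\]
neighbors. Hence every $W'\subseteq W$ with $|W'|\ge(1-\eps/4)|W|$ satisfies the hypotheses of Lemma~\ref{connect} for $\eps/2$.

\smallskip\noindent\emph{Absorber.} The graph $H[W]$ can be properly colored with at most $3\omega D$ colors. So $W$ splits into independent sets $Z_1,\dots,Z_t$ of size at most $\eps k/4$, where
\[
t\le3\omega D+\frac{8|W|}{\eps k}\le\frac{131\,\omega D}\eps .
\]
In particular, $|W|+2kt\le\eps n/4$. We greedily build a $k$-path $P_0$ outside $W$ consisting of $t$ segments with $2k$ vertices each, such that no vertex of the $i$-th segment has a neighbor in $Z_i$. This is possible, since at each step at most $(k+\eps k/4)D+\eps n/4<n$ vertices are excluded. Any subset of $Z_i$ can be inserted in the middle of the $i$-th segment, for all $i$ at once. The result is a $k$-path with the same first $k$ and last $k$ vertices as $P_0$.

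\smallskip\noindent\emph{Cover.} Let $U=V(H)\setminus(W\cup V(P_0))$, so that $|U|\ge(1-\eps/4)n$. Choose $a$ with $L\le D/2^a<2L$. Halve $U$ repeatedly, $a$ times in all, applying Fact~\ref{halve} each time to the subgraph induced by the current part. After $i$ halvings the parts induce maximum degree at most $d_i$, where $d_0=D$ and $d_{i+1}=\frac12d_i(1+2d_i^{-1/3})$. Since $d_i\ge2^{a-i}L$, we get
\[
d_a\le\exp(8L^{-1/3})\frac D{2^a}\le\Big(1+\frac\eps8\Big)\frac D{2^a}.
\]
Each of the $2^a$ parts has at least $(1-\eps/3)n/2^a\ge kL/2$ vertices. Apply Theorem~\ref{main} to each of them, with $\eps/4$ and
\[
q=\lfloor d_a\rfloor+1\le(1+\eps/4)D/2^a\le3L .
\]
This is allowed because $k_0$ is large in terms of $L$. Each part has separation at least
\[
\frac{(1-\eps/4)(1-\eps/3)}{1+\eps/4}\cdot\frac nD\ge(1-\eps)\frac nD\ge k+1 .
\]
So $U$ is partitioned into $k$-paths $P_1,\dots,P_{2^a}$, each with at least $k$ vertices.

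\smallskip\noindent\emph{Closing the cycle.} Join $P_0,P_1,\dots,P_{2^a}$ cyclically. For each junction, apply Lemma~\ref{connect} to the last $k$ vertices of one path, the first $k$ vertices of the next, and the unused part of $W$. In total this uses at most
\[
(2^a+1)Ck\le2Cn/L\le\eps|W|/4
\]
vertices of $W$, so the lemma is applicable every time. Finally, insert the unused vertices of $W$ into $P_0$. We obtain a $(k+1)$-separated cyclic ordering of $V(H)$.
\end{proof}

\section{Open questions}

$\mathbf 1$. Our bound on $N(D)$ is effective but very large, because of the radius in Lemma~\ref{improve}. A much smaller bound would make the finite check in Theorem~\ref{exact}(c) realistic for small $D$. Can \eqref{PSH} be proved for all graphs of maximum degree three?

\medskip
$\mathbf 2$. The bound in Theorem~\ref{main} cannot be replaced by $\lfloor n/q\rfloor$ for all $n$, since $\sep(K_{q,q})=1$. Is it true that $\sep(H)\ge n/q-O_q(1)$ under the assumptions of that theorem?

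\medskip
$\mathbf 3$. For fixed $k$, adding linearly many random edges roughly doubles the guaranteed power \cite{ADRRS,NT}. For bounded $D$, we have seen that even a constant edge probability does not help. It would be interesting to determine the guaranteed power in $G\cup G(n,p)$ between these two extremes.

\appendix
\section{Remaining proofs}

\begin{proof}[Proof of Fact~\ref{two}]
We map each component to $\RR/\ZZ$ so that adjacent vertices are at distance at least $2/5$. A bipartite component with fewer than $10$ vertices is mapped to $\{0,1/2\}$. Every other component is a spanning subgraph of a cycle $v_0\dots v_{\ell-1}$ with $\ell\ge5$ odd or $\ell\ge10$ even. In the odd case, send $v_i$ to $i(\ell-1)/(2\ell)$. In the even case, send $v_i$ to $i/2+\min\{i,\ell-i\}/\ell$. In all cases, an arc of length $x$ receives $x\ell+O(1)$ vertices of a component with $\ell$ vertices.

Rotate the components independently and uniformly at random, and cut the circle into $30$ equal arcs. The number of vertices in one of these arcs has mean $n/30$ and variance $O(n)$. So there is an outcome in which each arc receives $(1+o(1))n/30$ vertices. Every open arc of length at least $2/5$ contains the interiors of at least $11$ of them. As $11/30>1/3$, the resulting cyclic ordering has the required separation.
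\end{proof}

\begin{proof}[Proof of Fact~\ref{halve}]
Group the vertices of $U$ into pairs, with at most one vertex left over. Split each pair at random between the two parts, and assign the leftover vertex at random, all independently. The number of neighbors of $v$ in the first part has mean $|N(v)\cap U|/2$. It is a constant plus a sum of at most $d$ independent $0$--$1$ variables. By Hoeffding's inequality, it deviates from its mean by more than $d^{2/3}$ with probability at most $2\exp(-2d^{1/3})$. Each of these events shares a random choice with at most $2d^2$ others. For large $d$, the Lov\'asz Local Lemma shows that all of them can be avoided.
\end{proof}

\end{document}
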